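\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\sc A short proof of well-posedness and H\"older continuity for the stochastic viscous wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the viscous wave equation on $\R^n$, $n=1,2$, driven by spacetime white noise with a Lipschitz coefficient. Kuan and \v{C}ani\'c proved that it has a unique function-valued mild solution, whose paths are locally H\"older continuous of every order below $1$ if $n=1$ and below $1/2$ if $n=2$. We give a short proof of this result. It rests on one fact: the Green's function is $t_+^2$ times a smooth, positive, homogeneous function of $(t,x)\neq0$. It can therefore be estimated like a Riesz kernel on $\R^{1+n}$, and one application of the mean value theorem handles time and space increments in both dimensions. The same fact gives uniqueness among all mild solutions, with no uniform moment bound assumed.
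\end{abstract}

\section{Introduction}

We study the Cauchy problem for the stochastic viscous wave equation
\begin{equation}\label{model}
u_{tt}+\sqrt{-\Delta}\,u_t-\Delta u=f(u)\,W(dt,dx)\quad\text{in }\R^n,\qquad u(0,\cdot)=g,\quad u_t(0,\cdot)=h.
\end{equation}
Here $n\in\{1,2\}$, $W$ is spacetime white noise, $f:\R\to\R$ is Lipschitz with constant $L$, and $g,h$ are continuous functions in $H^2(\R^n)$. For $n=2$, the unknown is the displacement of an elastic membrane lying on a half-space of Stokes fluid, and $\sqrt{-\Delta}\,u_t$ is the resistance of the fluid. The deterministic model was derived in \cite{KC0}, and the stochastic model was introduced in \cite{KC}.

The main results of Kuan and \v{C}ani\'c \cite[Theorems 3.1, 3.2 and 4.1]{KC} are that \eqref{model} has a unique mild solution, that its moments are bounded on finite time intervals, and that it has a modification which is locally H\"older continuous of any order below $(3-n)/2$. The case $n=2$ is notable because the heat and wave equations with the same noise have no function-valued solution there. We reprove all of these statements, under the same hypotheses, as Theorems \ref{existence} and \ref{holder}.

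The proof in \cite{KC} treats the Green's function as a family of kernels indexed by time. It uses integrability and decay bounds for two such families, an induction establishing mean-square continuity of each Picard iterate, a second iteration argument for the higher moments, and separate Fourier estimates for time and space increments. We instead regard the Green's function $G$ as one function of $z=(t,x)\in\R^{1+n}$, and observe that
\begin{equation}\label{idea}
G(z)=t_+^2H(z),\qquad H\text{ smooth, positive and homogeneous of degree }-(n+1)\text{ on }\R^{1+n}\setminus\{0\}.
\end{equation}
Thus $G$ has no singularity on a light cone, and it obeys the size and gradient bounds of the Riesz kernel $|z|^{1-n}$. This gives an increment estimate in which time and space play the same role. That estimate is used twice: it makes the solution map produce continuous fields, which settles measurability, and it gives the H\"older exponents. Only the kernel for the forcing term has to be estimated in physical space.

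The positivity in \eqref{idea} also yields uniqueness. The argument in \cite{KC} applies Gronwall's inequality to $\sup_x\E|u(t,x)-v(t,x)|^2$. This presupposes that the supremum is finite, which is not part of the definition of a mild solution. Our argument needs only the definition.

Several ingredients come from earlier work. The factorization of the kernel into a Poisson kernel and a wave kernel, from which we read off \eqref{idea}, is due to Kuan and \v{C}ani\'c. They use it in \cite[Propositions 3.1 and 3.2]{KC0} to find the spatial decay rate of the kernel, and they record it in \cite[Proposition 2.1]{KC}, where it is not used for the main theorems. The stochastic framework is that of Walsh \cite{Walsh} and Dalang \cite{Dalang}. The contraction in an exponentially weighted moment norm follows Foondun and Khoshnevisan \cite{FK}. The increment estimate is the classical one for Riesz potentials. The convolution inequality behind uniqueness is modeled on the ``3P inequality'' of Bogdan and Jakubowski \cite{BJ}, and bounds on convolutions of squared kernels were used for the fractional stochastic heat equation by Chen and Dalang \cite{CD}. Our contribution is the reduction of the whole theorem to \eqref{idea}, which we have not seen elsewhere. For other work on the viscous wave equation with random data or additive noise, see \cite{KOC,LO}.

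Section \ref{prelim} proves the deterministic estimates and states the standard probabilistic tools. Section \ref{wellposed} establishes existence and uniqueness, and Section \ref{paths} treats the sample paths. No result of \cite{KC0} or \cite{KC} is assumed.

\section{Preliminaries}\label{prelim}

We write $z=(t,x)$ and $\zeta=(s,y)$ for points of $\R^{1+n}$, and set $t_+=\max(t,0)$, $D=[0,\infty)\times\R^n$ and $D_T=[0,T]\times\R^n$. Convolutions and Fourier transforms are taken in $x$ only. The constants $c,C>0$ may change from line to line. Throughout, $\alpha$ denotes an exponent with
\begin{equation}\label{range}
1-\frac n2<\alpha<\frac{3-n}{2},
\end{equation}
that is, $\alpha\in(1/2,1)$ if $n=1$ and $\alpha\in(0,1/2)$ if $n=2$.

\subsection{The viscous wave kernel}

Let $b=\sqrt3/2$. The propagators $J_t$ and $K_t$ of the linear equation are defined by
\begin{equation}\label{JK}
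\widehat{J_t}(\xi)=e^{-t|\xi|/2}\Big(\cos(bt|\xi|)+\frac{\sin(bt|\xi|)}{\sqrt3}\Big),\qquad
\widehat{K_t}(\xi)=e^{-t|\xi|/2}\,\frac{\sin(bt|\xi|)}{b|\xi|}.
\end{equation}
As functions of $t$, these solve $a''+|\xi|a'+|\xi|^2a=0$ with data $(1,0)$ and $(0,1)$, respectively. The Green's function is $G(t,x)=K_t(x)$ for $t>0$, and $G(t,x)=0$ for $t\le0$.

\begin{lemma}\label{structure}
The representation \eqref{idea} holds. In particular, $G$ is homogeneous of degree $1-n$, is $C^1$ on $\R^{1+n}\setminus\{0\}$, and satisfies
\begin{equation}\label{bounds}
c\,\frac{t_+^2}{|z|^{n+1}}\le G(z)\le C\frac{t_+^2}{|z|^{n+1}}\le C|z|^{1-n},\qquad |\nabla_zG(z)|\le C|z|^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the projection onto $\R^n\subset\R^3$ of the uniform probability measure on the sphere of radius $b$ in $\R^3$. In spherical coordinates, $\int e^{-iy\cdot\xi}\nu(dy)=\sin(b|\xi|)/(b|\xi|)$, so
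\[
\widehat{K_t}(\xi)=t\int e^{-t|\xi|/2}\,e^{-ity\cdot\xi}\,\nu(dy).
\]
For $a>0$, the function $e^{-a|\xi|}$ is the Fourier transform of the Poisson kernel $c_na(a^2+|x|^2)^{-(n+1)/2}$, where $c_n>0$ \cite[Chapter I]{SW}. Hence $G=t_+^2H$, with
\[
H(t,x)=\frac{c_n}{2}\int\Big(\frac{t^2}{4}+|x-ty|^2\Big)^{-(n+1)/2}\nu(dy).
\]
The quadratic form in parentheses vanishes only at $(t,x)=0$, and $\nu$ has compact support. So $H$ is smooth and positive away from the origin, and it is homogeneous of degree $-(n+1)$. Since $t_+^2$ is $C^1$, the bounds \eqref{bounds} follow from homogeneity and the compactness of the unit sphere.
\end{proof}

We will use $G$ only through the following three consequences.

\begin{lemma}\label{estimates}
\begin{enumerate}
\item[(a)] There is $\kappa<\infty$ such that $\int K_t^2\,dx=\kappa t^{2-n}$ for all $t>0$.
\item[(b)] $K_s^2*K_t^2\le C(s+t)^{2-n}K_{s+t}^2$ for all $s,t>0$.
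\item[(c)] $\int_D|G(z-\zeta)-G(z'-\zeta)|^2\,d\zeta\le C_{\alpha,T}|z-z'|^{2\alpha}$ for all $z,z'\in D_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{bounds}, $K_1\in L^2(\R^n)$. By homogeneity, $K_t(x)=t^{1-n}K_1(x/t)$.

(b) Put $z_1=(s,x-y)$, $z_2=(t,y)$ and $z=z_1+z_2=(s+t,x)$. At least one $z_i$ has $|z_i|\ge|z|/2$, and its time coordinate is at most $s+t$. For this $i$, \eqref{bounds} gives $G(z_i)\le CG(z)$. Therefore
\[
G(z_1)^2G(z_2)^2\le CG(z)^2\big(G(z_1)^2+G(z_2)^2\big).
\]
Integrate in $y$ and use (a).

(c) Let $w,w'\in\R^{1+n}$ with $0<|w|\le|w'|$, and put $\theta=|w-w'|/|w|$. Then
\[
|G(w)-G(w')|\le C|w|^{1-n}\min(\theta,1)\le C|w|^{1-n}\theta^{\alpha}.
\]
Indeed, for $\theta\le1/2$ the first inequality follows from the mean value theorem and the gradient bound in \eqref{bounds}. For $\theta>1/2$ it follows by bounding the two terms separately. With $\gamma=n-1+\alpha$, we conclude that for all nonzero $w,w'$,
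\[
|G(w)-G(w')|^2\le C|w-w'|^{2\alpha}\big(|w|^{-2\gamma}+|w'|^{-2\gamma}\big).
\]
Take $w=z-\zeta$ and $w'=z'-\zeta$, and note that only $\zeta\in D_T$ contributes to the integral in (c). That integral is thus at most $C|z-z'|^{2\alpha}$ times
\[
\int_{-T}^T\int_{\R^n}\frac{dx\,dt}{(t^2+|x|^2)^{\gamma}}=\int_{-T}^T|t|^{n-2\gamma}\,dt\int_{\R^n}\frac{dx}{(1+|x|^2)^{\gamma}}.
\]
This is finite when $n<2\gamma<n+1$, which is exactly \eqref{range}.
\end{proof}

The initial data enter through $u_0(t,\cdot)=J_t*g+K_t*h$, with $u_0(0,\cdot)=g$.

\begin{lemma}\label{data}
We have $|u_0(z)|\le C(1+t)$ on $D$, and $|u_0(z)-u_0(z')|\le C_{\alpha,T}|z-z'|^\alpha$ on $D_T$.
\end{lemma}

\begin{proof}
Since $2(2-\alpha)>n$ and $g,h\in H^2$, the Cauchy--Schwarz inequality shows that $(1+|\xi|)^\alpha(|\widehat g|+|\widehat h|)$ is integrable. By Fourier inversion,
\[
u_0(z)=(2\pi)^{-n}\int_{\R^n}\Big(e^{ix\cdot\xi}\widehat{J_t}(\xi)\,\widehat g(\xi)+e^{ix\cdot\xi}\widehat{K_t}(\xi)\,\widehat h(\xi)\Big)\,d\xi .
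\]
From \eqref{JK}, $|\widehat{J_t}|\le C$, $|\widehat{K_t}|\le t$, $|\partial_t\widehat{J_t}|\le C|\xi|$ and $|\partial_t\widehat{K_t}|\le C$. This proves the first claim. It also shows that on $D_T$ the factors $e^{ix\cdot\xi}\widehat{J_t}$ and $e^{ix\cdot\xi}\widehat{K_t}$ are bounded by $C_T$ and have $z$-gradients bounded by $C_T(1+|\xi|)$. Their increments are therefore at most $C_T(1+|\xi|)^\alpha|z-z'|^\alpha$, which proves the second claim.
\end{proof}

\subsection{White noise and stochastic integrals}

We work on a complete probability space $\Omega$ and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Let $\mathcal F_t$ be generated by the null sets and the noise up to time $t$. A random field on $D$ is \emph{predictable} if it is measurable for the product of the predictable $\sigma$-algebra and the Borel sets of $\R^n$. Predictable fields are adapted and jointly measurable, and adapted fields with continuous paths are predictable. A \emph{modification} of a field $v$ is a field $v'$ with $v'(z)=v(z)$ almost surely for each $z$. We use three standard facts.

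\medskip\noindent{\bf The It\^o--Walsh integral} \cite[Chapter 2]{Walsh}. Let $\mathcal P_W$ be the closure in $L^2(D\times\Omega)$ of the simple predictable fields. It contains every square integrable predictable field. The integral $Y\mapsto\int_DY\,dW$ is a linear isometry from $\mathcal P_W$ into $L^2(\Omega)$. If $Y$ vanishes after time $t$, its integral is $\mathcal F_t$-measurable.

\medskip\noindent{\bf The Burkholder--Davis--Gundy inequality} \cite[Chapter IV, \S4]{RY}. For $p\ge2$ and $Y\in\mathcal P_W$, this inequality, followed by Minkowski's, gives
\begin{equation}\label{BDG}
\Big\|\int_DY\,dW\Big\|_p^2\le C_p\Big\|\int_DY(\zeta)^2\,d\zeta\Big\|_{p/2}\le C_p\int_D\|Y(\zeta)\|_p^2\,d\zeta .
\end{equation}

\noindent{\bf Kolmogorov's criterion} \cite[Theorem I.2.1]{RY}. Suppose that $\alpha p>n+1$ and that $\|v(z)-v(z')\|_p\le C_T|z-z'|^\alpha$ on every $D_T$. Then $v$ has a continuous modification, whose paths are locally H\"older continuous of every order below $\alpha-(n+1)/p$. The cited statement is for cubes. It extends to $D$ because two continuous modifications agree almost surely at all rational points, and hence everywhere on their common domain.

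\section{Well-posedness in dimensions $n=1,2$}\label{wellposed}

\subsection{Mild solutions}

For a random field $v$, set
\[
\Gamma v(z)=u_0(z)+\int_DG(z-\zeta)f(v(\zeta))\,W(d\zeta),
\]
whenever the integrand belongs to $\mathcal P_W$. The following is the notion of solution in \cite[Definition 3.1]{KC}.

\begin{definition}\label{mild}
A jointly measurable, adapted field $u$ is a \emph{mild solution} of \eqref{model} if, for every $z\in D$, the random variable $\Gamma u(z)$ is defined and equals $u(z)$ almost surely.
\end{definition}

\begin{lemma}\label{increment}
Let $p\ge2$, and let $v$ be predictable with $\sup_{z\in D_T}\|v(z)\|_p<\infty$ for every $T$. Then $\Gamma v$ is defined and adapted, and for every $T$ there is a constant $C$ such that
\[
\|\Gamma v(z)-\Gamma v(z')\|_p\le C|z-z'|^\alpha,\qquad z,z'\in D_T.
\]
\end{lemma}

\begin{proof}
Since $f$ is Lipschitz, $\|f(v(\zeta))\|_p$ is bounded on $D_T$. The integrand in $\Gamma v(z)$ is predictable and vanishes after time $t$, and it is square integrable by Lemma \ref{estimates}(a). So $\Gamma v$ is defined and adapted. For the increment, use Lemma \ref{data} for $u_0$, and apply \eqref{BDG} and Lemma \ref{estimates}(c) to $Y(\zeta)=\big(G(z-\zeta)-G(z'-\zeta)\big)f(v(\zeta))$.
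\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}[{\bf Existence, uniqueness and moments}]\label{existence}
Let $n\in\{1,2\}$, let $f$ be Lipschitz, and let $g,h\in H^2(\R^n)$ be continuous. Then \eqref{model} has a mild solution $u$ with continuous paths, and every mild solution is a modification of $u$. Moreover,
\begin{equation}\label{moments}
\sup_{z\in D_T}\E|u(z)|^p<\infty\qquad\text{for all }T>0\text{ and }p\ge2.
\end{equation}
\end{theorem}

\begin{proof}
{\bf Existence.} Fix $\alpha$ as in \eqref{range} and any $p>(n+1)/\alpha$. For $\lambda>0$, let $X$ be the space of predictable fields, identified up to modification, for which
\[
N(v)=\sup_{(t,x)\in D}e^{-\lambda t}\|v(t,x)\|_p<\infty .
\]
This space is complete. Indeed, if $\sum_kN(v_{k+1}-v_k)<\infty$, then $v_k(z)$ converges almost surely and in $L^p$ for each $z$. The pointwise limit, set to $0$ where it does not exist, is predictable and is the limit in $X$.

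Let $v\in X$. By Lemma \ref{increment} and Kolmogorov's criterion, $\Gamma v$ has a continuous adapted modification, which is predictable. We let $\Gamma v$ denote this modification. For $v,v'\in X$, \eqref{BDG} and Lemma \ref{estimates}(a) give
\[
e^{-2\lambda t}\|\Gamma v(z)-\Gamma v'(z)\|_p^2\le C_pL^2\kappa\,N(v-v')^2\int_0^t(t-s)^{2-n}e^{-2\lambda(t-s)}\,ds\le C\lambda^{n-3}N(v-v')^2,
\]
with $C$ independent of $\lambda$. Choose $\lambda$ so that $C\lambda^{n-3}\le1/4$. The same estimates and Lemma \ref{data} give $\|(\Gamma0)(z)\|_p\le C(1+t)$, so $\Gamma0\in X$. Thus $\Gamma$ maps $X$ into itself and is a contraction. Its fixed point lies in the range of $\Gamma$, so it has a continuous representative $u$. This field is a mild solution, and it satisfies \eqref{moments} for the chosen $p$.

\medskip\noindent{\bf Uniqueness.} Let $u$ and $v$ be any two mild solutions, and put $q(\zeta)=\E|f(u(\zeta))-f(v(\zeta))|^2\in[0,\infty]$. By Definition \ref{mild} and the isometry, for every $(t,x)\in D$,
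\begin{equation}\label{iso}
\E|u(t,x)-v(t,x)|^2=\int_0^t\big(K_{t-s}^2*q(s,\cdot)\big)(x)\,ds<\infty .
\end{equation}
Fix $(t,x)$ with $t>0$, and denote the integrand by $M(s)$, so that $M\in L^1(0,t)$. The Lipschitz condition and \eqref{iso} at time $s$ give
\[
q(s,\cdot)\le L^2\int_0^sK_{s-r}^2*q(r,\cdot)\,dr .
\]
Convolve this with $K_{t-s}^2$. By Tonelli's theorem and Lemma \ref{estimates}(b),
\[
M(s)\le L^2\int_0^s\big(K_{t-s}^2*K_{s-r}^2*q(r,\cdot)\big)(x)\,dr\le CL^2t^{2-n}\int_0^sM(r)\,dr,\qquad 0<s<t.
\]
Gronwall's inequality gives $M=0$. Hence $u(t,x)=v(t,x)$ almost surely, by \eqref{iso}.

\medskip\noindent{\bf Moments.} By uniqueness, the solutions constructed for different $p$ are modifications of one another. So \eqref{moments} holds for all large $p$, and therefore for all $p\ge2$.
\end{proof}

\section{H\"older continuity of the sample paths}\label{paths}

\begin{theorem}[{\bf H\"older continuity}]\label{holder}
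Let $u$ be the continuous solution of Theorem \ref{existence}. Almost surely, $u$ is locally $\beta$-H\"older continuous on $[0,\infty)\times\R^n$, jointly in time and space, for every $\beta\in[0,1)$ if $n=1$ and for every $\beta\in[0,1/2)$ if $n=2$.
\end{theorem}

\begin{proof}
Given $\beta<(3-n)/2$, choose $\alpha>\beta$ satisfying \eqref{range}, and then $p$ with $\alpha-(n+1)/p>\beta$. By \eqref{moments}, Lemma \ref{increment} applies to $u=\Gamma u$. Kolmogorov's criterion then gives a locally $\beta$-H\"older modification of $u$. Both fields are continuous, so almost surely they coincide on all of $D$. Now let $\beta$ increase to $(3-n)/2$ along a sequence.
\end{proof}

\begin{remark}[Other viscosities]
Equation \eqref{model} is the case $\mu=1/2$, treated in \cite{KC}, of the model with damping $2\mu\sqrt{-\Delta}\,u_t$. The same proof covers every $\mu>0$. For $\mu\le1$, use the radius $b=\sqrt{1-\mu^2}$ and the factor $e^{-\mu t|\xi|}$ in Lemma \ref{structure}. For $\mu>1$, $\widehat{K_t}$ is $t$ times the average of $e^{-at|\xi|}$ over the interval $|a-\mu|\le\sqrt{\mu^2-1}$, which lies in $(0,\infty)$. In both cases the Poisson formula gives \eqref{idea}. The four multiplier bounds in Lemma \ref{data} remain valid because the energy $|a'|^2+|\xi|^2|a|^2$ of a solution of $a''+2\mu|\xi|a'+|\xi|^2a=0$ is nonincreasing.
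\end{remark}

\section{Conclusion}

Existence, uniqueness, moment bounds and H\"older continuity for \eqref{model} all follow from the representation $G=t_+^2H$ and standard tools. The representation also explains the exponents. Viscosity smooths the light cone and leaves a single point singularity of size $|z|^{1-n}$ in $\R^{1+n}$. An increment of order $\alpha$ turns this into $|z|^{1-n-\alpha}$, which is locally square integrable exactly when $\alpha<(3-n)/2$.

\end{document}
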